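\documentclass[twocolumn,amssymb,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Many-magnon spin-guides: Universal quantum circuits in a Heisenberg chain with coarse control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A moving field well guides a single magnon along a spin chain much as a waveguide guides light. Here we extend spin-guides to any number of interacting magnons in the discrete Heisenberg chain. We prove that wells of any width $w$, with depth of order $1/w^2$ in units of the exchange, realise every number-conserving circuit on the guided modes, and hence universal quantum computation. The overhead in length and time is polynomial in $w$ and polylogarithmic in the circuit size and inverse error. The two-magnon ground energy is bounded by its values for free bosons and free fermions. Quantitative forms of these bounds make one guide a single-magnon source, and a slow spin-splitter a deterministic entangling gate.
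\end{abstract}

\maketitle

A solid-state quantum computer has to reconcile two length scales. Spins interact strongly when they are a few atoms apart, whereas the electrodes that control them are far larger. Spin chains can carry quantum information between distant electrodes \cite{bose}, and it is natural to ask how much more a chain can do when none of its spins can be addressed.

A moving field profile can drag a magnon along a chain \cite{gong}. Makin, Cole, Hill and Greentree developed this into a mapping between optical waveguides and `spin-guides' \cite{makin}. For one magnon in the continuum approximation, they demonstrated numerically confinement, bend loss and a balanced `spin-splitter', with fidelity $0.982$ in their example. Later work treated speed and disorder \cite{ahmed}, interferometry \cite{michelson} and shortcuts to adiabaticity \cite{kiely}, again for one magnon. The scattering of a free magnon from a trapped one has been studied numerically \cite{longo}.

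Computing with permanently coupled spins has called on other resources. These include Zeeman splittings that differ strongly between neighbours \cite{benjamin}, control of individual end spins \cite{kay}, and specially designed coupling graphs \cite{childs,thompson,werner}. Closest to our approach are the moving atom traps of Mompart \emph{et al.}\ \cite{mompart} and the construction of Jordan, Krovi, Lee and Preskill in $\phi^4$ theory \cite{jordan}. From these we take the plan of encoding qubits in pairs of wells, bringing wells together to make gates, and loading them by adiabatic passage. Ref.~\cite{jordan} assumes the validity of perturbation theory, weakens the interaction as the circuit grows, and has a time overhead quadratic in the number of gates, up to logarithms.

Here we prove that spin-guides in one uniform Heisenberg chain form a universal quantum computer with polylogarithmic overhead. The exchange is fixed, and the fields need be neither stronger nor sharper as the circuit grows. We make no continuum approximation and treat the magnon interaction exactly. This is essential, because long-wavelength magnons are nearly free bosons \cite{dyson}, which on their own would give only linear optics.

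With the exchange set to $J=1$, the Hamiltonian is
\be
H=\sum_n\left(\tfrac14-\mathbf S_n\cdot\mathbf S_{n+1}\right)-\sum_n B(n,t)\,q_n ,
\label{eq:H}
\ee
where $q_n=\frac12-S^z_n$ counts magnons. Each bond term is nonnegative. We write $H_k$ for the restriction to $k$ magnons. A configuration $X$ is the set of flipped sites, and $X\sim Y$ means that one magnon hops to an empty neighbouring site. Each hop has matrix element $-\frac12$.

The shape of the wells is largely arbitrary. Fix $A\ge1$ and $\sigma>1$. A well of width $w\ge2$ centred at $x$ is a profile $b_n(x)\ge0$ with
\begin{align}
&|\partial_x^j b_n(x)|\le A^{j+1}(j!)^\sigma w^{-2}e^{-|n-x|/w}\quad(j\ge0),\nonumber\\
&\textstyle\sum_n b_n(x)\ge 1/(Aw),\label{eq:well}\\
&b_{n+p}(x+p)=b_n(x)=b_{-n}(-x),\nonumber
\end{align}
for some positive integer $p\le Aw$. The P\"oschl-Teller well $w^{-2}{\rm sech}^2[(n-x)/w]$ of Ref.~\cite{makin} qualifies for every $\sigma$. So does an array of fixed electrodes of integer pitch $p=w$, with $b_n(x)=w^{-2}\sum_j a(x/w-j)\,{\rm sech}^2(n/w-j)$. Here $a\ge0$ is an even bump function of Gevrey class $\sigma$ whose integer translates sum to one. Throughout, $c$ and $C$ denote positive constants that depend only on $A$ and $\sigma$ and may change from line to line.

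We place $M\ge2$ wells on the open chain $0\le n\le(M+1)\ell$,
\be
B(n,t)=\sum_{j=1}^M\lambda_j(t)\,b_n(x_j(t)),
\ee
with $\frac12\le\lambda_j\le\frac32$ and $x_{j+1}-x_j\ge w$. At rest, $\lambda_j=1$ and $x_j=j\ell$. A guide is in state $|0\rangle$ if all spins within $\ell/3$ of its centre are up. It is in state $|1\rangle$ if these sites hold one magnon in the lowest mode of the well, truncated and normalised. With all other spins up, this defines an isometry $\mathcal I$ from $M$ qubits into the chain. By a gate we mean any unitary on two adjacent guides that conserves magnon number and fixes $|00\rangle$.

Our main result is the following. \emph{Let $U$ be a circuit of $D\ge1$ layers of disjoint gates, let $0<\epsilon<\frac12$, and put $\Lambda=\ln(MD/\epsilon)$. There are a spacing $\ell$ and smooth controls $x_j(t)$, $\lambda_j(t)$ of duration $T$ for which the exact evolution $\mathcal U$ under Eq.~(\ref{eq:H}) satisfies}
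\be
\begin{gathered}
\|\mathcal U\mathcal I-\mathcal I U\|\le\epsilon,\\
\ell\le w^C\Lambda^{\sigma},\qquad T\le w^C D\Lambda^{2\sigma}.
\end{gathered}
\label{eq:main}
\ee
\emph{Any encoded basis state can be prepared from the all-up state, up to a phase and an error $\epsilon$, in time $w^C\Lambda^\sigma$. This requires in addition a rotating transverse field with the profile of the wells and no larger amplitude.}

We first study one or two wells on an infinite chain, and assemble them at the end. Our main tool is the ground-state transform. If $\Phi>0$ and $f=\Phi F$ has finite support, expanding the squares gives
\begin{align}
\langle f,H_kf\rangle={}&\frac12\sum_{X\sim Y}\Phi(X)\Phi(Y)|F(X)-F(Y)|^2\nonumber\\
&+\sum_X\frac{(H_k\Phi)(X)}{\Phi(X)}|f(X)|^2,
\label{eq:gs}
\end{align}
with each pair $X\sim Y$ counted once. Let $\phi>0$ be the one-magnon ground state of the field, with energy $E_0$, and take $\Phi(X)=\prod_{n\in X}\phi_n$. Accounting for the blocked hops gives $H_k\Phi/\Phi=kE_0+V$, where
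\be
V(X)=\sum_{n,\,n+1\in X}\frac{(\phi_{n+1}-\phi_n)^2}{2\phi_n\phi_{n+1}}\ge0 .
\label{eq:V}
\ee
Thus $H_k\ge kE_0$, a form of Liggett's comparison between exclusion and independent particles \cite{liggett}. We will need a strict, quantitative version.

We begin with one magnon in one well. The continuum starts at zero. The trial state $e^{-|n-x|/Lw}$ has kinetic term at most $C/(Lw)$, potential term at most $-c/w$, and squared norm of order $Lw$. Taking $L$ to be a large constant shows that there is a normalised ground state $\phi>0$ with energy $-Cw^{-2}\le E\le-cw^{-2}$. It obeys
\be
\phi_n\le Ce^{-c|n-x|/w},\qquad |\ln(\phi_{n+1}/\phi_n)|\le C/w .
\label{eq:mode}
\ee
For the first bound, choose $R_1=Cw$ so that $b_n\le|E|/4$ for $|n-x|\ge R_1$. There $\phi_{n+1}+\phi_{n-1}\ge(2+|E|)\phi_n$, and the maximum principle applies. For the second, the ratios $\nu_n=\phi_{n+1}/\phi_n$ satisfy $\nu_n\le2\cosh\kappa-1/\nu_{n-1}$, with $\cosh\kappa=1+|E|$. If one ratio were below $e^{-\kappa}$, iteration would make a later one nonpositive. The same holds in the opposite direction, and $\kappa\le C/w$. This second argument also covers the ground state of two wells.

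Hence $\phi$ changes by at most a constant factor over any distance $Cw$. Suppose that $f$ vanishes at a chosen site nearest to $x$, and let $f_{\rm in}$ be its part within $R_1$ of $x$. Eq.~(\ref{eq:gs}) and the Cauchy-Schwarz inequality give $\langle f,(H_1-E)f\rangle\ge cw^{-2}\|f_{\rm in}\|^2$. Dropping the bond terms shows that the same quantity is at least $\frac34|E|\|f\|^2-Aw^{-2}\|f_{\rm in}\|^2$. Combining the two and using the min-max principle,
\be
H_1\ge E+g(1-|\phi\rangle\langle\phi|),\qquad g=cw^{-2}\le|E| .
\label{eq:gap}
\ee
These estimates also hold for $\lambda b$, which only changes $A$.

We next show that a guide resists a second magnon. We treat together one well at $x$, and two wells at $\pm x$ with $x\ge2R$, where $R\ge4R_1$ is fixed below. In both cases $E$ denotes the single-well energy, so $E_0\le E$. Call the sites within $R$ of a centre its box.

Consider one magnon in an isolated box with free ends. We use the standard localisation formula \cite{cfks}. Split $f$ into $f\cos\alpha_n$ and $f\sin\alpha_n$, where $\alpha_n$ rises linearly from $0$ to $\pi/2$ between distances $R/4$ and $R/2$ from the centre. The energies of the two parts sum to that of $f$ within $CR^{-2}\|f\|^2$. Eq.~(\ref{eq:gap}) applies to the first part, and the second sees a field of at most $Aw^{-2}e^{-R/4w}\le CR^{-2}$. Since $E+g\le0$, the box Hamiltonian is at least $E+g(1-|v\rangle\langle v|)-CR^{-2}$, where $v$ is $\phi\cos\alpha$ normalised.

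Now delete from the chain every bond that is not inside a box, which lowers $H$, and neglect each well outside its own box. Fix $R=Cw$ so that the neglected field and the error $CR^{-2}$ total at most $g/8$ per magnon. Magnons outside the boxes now have energy $0\ge E+g$. Treating each distribution of the magnons separately gives
\begin{align}
H_1&\ge E+\tfrac78g-gP_1,\label{eq:br1}\\
H_2&\ge 2E+\tfrac34g-gP_2-Cw^{-2}K.\label{eq:br2}
\end{align}
Here $P_1$ projects onto the vectors $v$, and $K$ onto configurations with both magnons in the same box. For two wells $P_2$ projects onto $v_{\rm L}\otimes v_{\rm R}$, and for one well $P_2=0$.

The repulsion $V$ controls the last term. Let $\phi$ be the ground state of the one or two wells, and $\phi_*$ its minimum in a box. Between distances $R/4$ and $R/2$ from the centre, the total field is at most $|E|/2$. The differences $\phi_{n+1}-\phi_n$ therefore increase there by at least $|E|\phi_*$ per site, and at least $cw$ of them have modulus above $c\phi_*/w$. This gives at least $cw$ configurations $Y=\{n,n+1\}$ with $V(Y)\ge cw^{-2}$.

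Join each two-magnon configuration $X$ in the box to each such $Y$, by moving first one magnon and then the other, in an order that avoids a collision. Each path has at most $Cw$ hops, and each hop lies on at most $Cw^2$ paths. Applying the Cauchy-Schwarz inequality along the paths and averaging over $Y$,
\begin{align*}
\sum_X|F(X)|^2\le{}& Cw^2\sum_{X\sim X'}|F(X)-F(X')|^2\\
&+Cw\sum_Y|F(Y)|^2,
\end{align*}
with all sums inside the box. There $\Phi$ is comparable to $\phi_*^2$, so Eqs.~(\ref{eq:gs}) and (\ref{eq:V}) give $K\le Cw^3(H_2-2E_0)$. Inserting this into Eq.~(\ref{eq:br2}) yields $(1+Cw)(H_2-2E_0)\ge\frac34g-gP_2$. Hence
\be
\langle f,(H_2-2E_0)f\rangle\ge\Delta\|f\|^2\quad\text{if }P_2f=0,
\label{eq:blockade}
\ee
with a blockade energy $\Delta=cw^{-3}\le g$. For one well this order is sharp. Indeed Eq.~(\ref{eq:mode}) implies $\phi_n^2\le C/w$ and $V\le Cw^{-2}$, so the trial state $\Phi$ has energy at most $2E+Cw^{-3}$.

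For one well the blockade extends to all magnon numbers:
\be
H_k\ge k(E+\Delta/2),\qquad k\ge2 .
\label{eq:allk}
\ee
To see this, take $E'<2E+\Delta$, and let $\xi$ be $(H_2-E')^{-1}$ applied to one configuration state. The hopping elements are negative and connect all configurations, so $\xi>0$ and $H_2\xi\ge E'\xi$ pointwise. Put $\Phi(X)=\prod\xi(n,n')^{1/(k-1)}$, with the product over pairs in $X$. When a magnon hops, $\Phi$ is multiplied by the geometric mean of $k-1$ ratios of $\xi$, one for each spectator. Bounding this by the arithmetic mean gives
\[
\frac{H_k\Phi}{\Phi}\ge\frac1{k-1}\sum_{\rm pairs}\frac{H_2\xi}{\xi},
\]
at first with the hops blocked by a third magnon omitted on the right. The omitted hops pair up as $n\to n+1$ and $n+1\to n$ with the same spectator. If $\nu$ is the ratio for one of them, the two contribute $(2-\nu-1/\nu)/2\le0$, so they may be restored. Thus $H_k\Phi/\Phi\ge kE'/2$, and Eq.~(\ref{eq:gs}) proves Eq.~(\ref{eq:allk}).

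We now turn to the spectrum of the spin-splitter, two wells at $\pm x$. Write $\eta$ for any quantity bounded by $w^Ce^{-cx/w}$, and $\phi_{\rm L},\phi_{\rm R}$ for the modes of the separate wells. By Eq.~(\ref{eq:mode}), their overlap and the residuals $\|(H_1-E)\phi_{\rm L,R}\|$ are of size $\eta$. The projector $P_1$ in Eq.~(\ref{eq:br1}) has rank one in each parity sector. Let $x\ge x_*$, where $x_*$ is the first multiple of $p$ beyond $Cw\ln w$ for a large $C$. Each sector then has a simple lowest level $E_\pm$ within $\eta$ of $E$, with gap at least $g/2$. Its eigenvector $\phi_\pm$ is within $\eta$ of $(\phi_{\rm R}\pm\phi_{\rm L})/\sqrt2$. We have $E_0=E_+$ and $\Omega\equiv E_--E_+\le\Delta/2$.

For two magnons we use the normalised free-fermion state
\[
f(n,n')=\phi_+(n)\phi_-(n')-\phi_-(n)\phi_+(n'),\quad n<n'.
\]
Substitution shows that $H_2f=(E_++E_-)f$, except at $n'=n+1$, where there is an extra term $-f$. Since $f(0,1)=\phi_+(0)\phi_-(1)$, the bottom $E_2$ of the two-magnon spectrum satisfies
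\be
2E_+\le E_2\le E_++E_--\phi_+(0)^2\phi_-(1)^2 .
\label{eq:sandwich}
\ee
By Eq.~(\ref{eq:blockade}), at most one state lies below $2E_++\Delta$. So $E_2$ is a simple eigenvalue with gap at least $\Delta/2$. Because $\langle f,(H_2-E_2)f\rangle\le\Omega$, its eigenvector is within $\eta$ of $f$, and hence of $\phi_{\rm L}(n)\phi_{\rm R}(n')$. The four logical states of the pair are therefore spanned, up to $\eta$, by the gapped ground states of four symmetry sectors: vacuum, even one-magnon, odd one-magnon and two-magnon.

At $x=x_*$ the conditional energy shift is at least inverse polynomial:
\be
\Omega\ge\chi\equiv E_++E_--E_2\ge w^{-C}.
\label{eq:chi}
\ee
Indeed, $y=\phi_\pm$ obeys $|y_{n+1}-2y_n+y_{n-1}|\le Cw^{-2}|y_n|$. So $|y_n|+w|y_{n+1}-y_n|$ grows by at most a factor $1+C/w$ per site, and by at most $w^C$ between $0$ and $2x_*$. At $n=0$ it is at most $C\phi_+(0)$ or $w|\phi_-(1)|$ respectively. At least half of each norm lies in $|n|\le2x_*$, so both amplitudes exceed $w^{-C}$. Eq.~(\ref{eq:sandwich}) now gives Eq.~(\ref{eq:chi}).

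The blockade also provides a source. Take one well at $x=0$, with energy $E$ at $\lambda=1$. Set $\lambda=1-r\cos\vartheta$ and add the drive $r\sin\vartheta\sum_nb_n(e^{-iEt}S_n^-+{\rm h.c.})$. In the rotating frame the Hamiltonian is exactly
\[
H|_{\lambda=1}-E\sum_nq_n+r\sum_nb_n(q_n\cos\vartheta+2S^x_n\sin\vartheta).
\]
At $r=0$ its kernel is spanned by the vacuum and $\phi$. By Eqs.~(\ref{eq:gap}) and (\ref{eq:allk}), the rest of the spectrum is at least $\Delta$. The last sum has norm at most $Cr$, and on the kernel it is
\[
r\begin{pmatrix}0&\beta\sin\vartheta\\ \beta\sin\vartheta&\beta'\cos\vartheta\end{pmatrix},
\]
where $\beta=\sum_n b_n\phi_n\ge\beta'=\sum_n b_n\phi_n^2\ge|E|$. This matrix has splitting at least $r|E|$, and the other states shift its levels by at most $Cr^2/\Delta$. With $r=c|E|\Delta\le\frac12$, the ground state is simple and has gap at least $r|E|/2$ for every $\vartheta$. It is the vacuum at $\vartheta=0$, and one magnon in the lowest mode of $(1+r)b$ at $\vartheta=\pi$. A slow sweep, followed by a return to $\lambda=1$, thus loads a single magnon.

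We next bound the bend loss. All controls are changed in steps of duration $\tau$. A step moves wells by $p$ sites, changes $\lambda$, or sweeps $\vartheta$. It uses a monotone ramp of Gevrey class $\sigma$ whose derivatives all vanish at both ends. In each relevant sector, $H(s)$ with $s=t/\tau$ is then real, has gap at least $1/\Gamma$, and satisfies $\|\partial_s^jH\|\le\Gamma^j(j!)^\sigma$ for $j\ge1$, where $\Gamma=w^C$. Let $u(s)$ be its real normalised ground state. We claim that for any integer $m\ge1$ and $\tau\ge\Gamma^Cm^\sigma$, the solution starting from $u(0)$ obeys
\be
\|\psi(\tau)-e^{i\varphi}u(1)\|\le C\tau e^{-m}
\label{eq:adiabatic}
\ee
for some phase $\varphi$. Such estimates are known \cite{nenciu,hagedorn}. We derive this one, using the expansion of Ref.~\cite{hagedorn}, to keep track of $\Gamma$.

Let $\mathcal E(s)$ be the ground energy. Let $G$ be the inverse of $H-\mathcal E$ on the complement of $u$, with $Gu=0$. Define $u_0=u$ and
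\[
u_l=y_l+a_lu,\quad y_l=iGu_{l-1}',\quad a_l=\int_0^s\langle u',y_l\rangle .
\]
Then $\langle u,u_l'\rangle=0$ and $(H-\mathcal E)u_l=iu'_{l-1}$. It follows that $e^{-i\tau\int_0^s\mathcal E}\sum_{l\le m}\tau^{-l}u_l$ solves the Schr\"odinger equation up to a remainder of norm $\tau^{-m-1}\|u_m'\|$. By induction, $y_l$ and all derivatives of $u_l$ vanish at both ends. The error in Eq.~(\ref{eq:adiabatic}) is therefore at most $2\tau^{-m}\sup\|u_m'\|$.

To estimate this, replace $H(s+z)$ by its Taylor polynomial of degree $m+1$. This preserves the derivatives of $u$ and $G$ at $z=0$ to that order. For complex $|z|\le\delta=\Gamma^{-C}m^{1-\sigma}$, the polynomial is within $1/(10\Gamma)$ of $H(s)$. So $u$ and $G$ continue analytically to this disc, with bounds $C$ and $C\Gamma$. In the submultiplicative norms
\[
\|F\|_d=\sum_{j\le d}\frac{(\delta/2)^j}{j!}\sup_s\|F^{(j)}\|,
\]
Cauchy's estimate gives $\|u\|_{m+1}\le C$, $\|G\|_{m+1}\le C\Gamma$ and $\|u'\|_m\le C/\delta$. We also have $\|F'\|_{d-1}\le(2d/\delta)\|F\|_d$. Since $u'=-GH'u$ has norm at most $\Gamma^2$,
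\[
\|a_l\|_d\le\sup|a_l|+\tfrac{\delta}{2}\|a_l'\|_{d-1}\le C\Gamma^2\|y_l\|_d .
\]
Hence $\|u_l\|_{m+1-l}\le\Gamma^Cm^\sigma\|u_{l-1}\|_{m+2-l}$, and $\sup\|u_m'\|\le(\Gamma^Cm^\sigma)^{m+1}$. This proves Eq.~(\ref{eq:adiabatic}). The loss per step thus falls as a stretched exponential in $\tau$, with all lattice effects included.

We can now build the gates. For a phase shifter, raise $\lambda$ to $\frac32$, hold for a time $t$, return, and wait at rest so that the total duration is independent of $t$. The deeper well lowers the energy by at least $\beta'/2\ge|E|/2$. Any phase on $|1\rangle$ is therefore obtained with $t\le Cw^2$.

For a spin-splitter, step two adjacent wells symmetrically from half-separation $\ell/2$ to $x_*$, hold for a time $t$, and step back. We take $\ell$ to be a multiple of $2p$, so that Eq.~(\ref{eq:well}) makes the pair mirror symmetric. Up to the errors in Eq.~(\ref{eq:adiabatic}), each of the four sector ground states returns with a phase. After equal phase shifts on both guides, the action on $|00\rangle,|01\rangle,|10\rangle,|11\rangle$ is
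\be
\mathcal S(\theta,\zeta)=1\oplus\begin{pmatrix}\cos\theta&i\sin\theta\\ i\sin\theta&\cos\theta\end{pmatrix}\oplus e^{i\zeta},
\ee
with $\theta=\theta_0+\Omega t/2$ and $\zeta=\zeta_0+\chi t$. The offsets come from the steps and do not depend on $t$. If $Z$ is a $\pi$ shift on one guide, then
\be
Z\,\mathcal S(\theta,\zeta)\,Z\,\mathcal S(\theta,\zeta)=\mathcal S(0,2\zeta).
\ee
By Eq.~(\ref{eq:chi}), hold times $t\le w^C$ give any splitting ratio with one splitter, and any controlled phase with two. One splitter between phase shifters gives an arbitrary one-magnon block, so three splitters give any gate. To keep a layer synchronised, guides that finish early wait at rest, and the phase shifters absorb the resulting known phases. Every phase is fixed by the motion of at most two magnons, so the controls can be found without simulating the circuit.

Finally, we show that these operations can run side by side. Call the one or two wells in an operation a group, and let $I$ be the interval spanned by their rest positions. Let $\rho(X)$ be the largest distance of a magnon from $I$, with $\rho=0$ for the vacuum. Following Combes and Thomas \cite{combes}, put $W=e^{\gamma\min(\rho,L)}$, where $\gamma\le1/(2w)$ and $L\to\infty$ at the end. For the Hamiltonian of the isolated group,
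\be
\|WHW^{-1}-H\|\le C\gamma .
\label{eq:CT}
\ee
This holds because only the two outermost magnons can change $\rho$ by hopping, and then by at most one. The drive of a well at the origin contributes at most $\sum_nb_n(e^{\gamma|n|}-1)\le C\gamma$.

Let $u$ be a sector ground state at the start of a step. By Eq.~(\ref{eq:mode}) and the approximations above, its part with $\rho>R_2=Cw\ln w$ has norm at most $\frac14$. The weight preserves the sector, and $(H-\mathcal E)Wu=(H-WHW^{-1})Wu$. For a small enough $\gamma=w^{-C}\le1/R_2$, the part of $Wu$ orthogonal to $u$ thus has norm at most $\frac12\|Wu\|$. Then $\|Wu\|\le2\langle u,Wu\rangle\le2e+\frac12\|Wu\|$, so $\|Wu\|\le4e$. By Eq.~(\ref{eq:CT}), $\|W\psi\|$ grows by at most $e^{C\gamma\tau}$ during a step, and it is constant when an eigenstate is held. Therefore
\be
\|1_{\rho>\ell/3-1}\,\psi(t)\|\le Ce^{-\gamma(\ell/3-C\tau)} .
\label{eq:tail}
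\ee
Choose $\tau=w^Cm^\sigma$ so that Eq.~(\ref{eq:adiabatic}) holds and $\tau$ exceeds all the hold times $t$. Then choose $\ell\le w^Cm^\sigma$, with a larger $C$, so that $\ell\ge2x_*$ and both Eq.~(\ref{eq:tail}) and all terms $w^Ce^{-c\ell/w}$ are below $e^{-m}$.

Call the sites within $\ell/3$ of $I$ the cell of the group, and let $\Pi$ project onto $\rho\le\ell/3$. As an approximate solution on the full chain, take the tensor product of the states $\Pi\psi(t)$ of the isolated groups, with all other spins up. Bonds that touch no cell annihilate this state. The field of a group outside its own cell has operator norm at most $Ce^{-\ell/3w}$. The remaining terms act on one group at a time. They commute with $\Pi$, except for the two bonds at the edges of the cell, whose commutators vanish on configurations with $\rho\le\ell/3-1$. By Eq.~(\ref{eq:tail}), the product solves the full Schr\"odinger equation up to a remainder $Ce^{-m}$ per group. Each group has at most four logical states, and the maps from these to its cell have norm at most one. The bound therefore holds in operator norm, and covers entangled inputs.

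At the end of each step we replace the states of a group by the ideal ones in Eq.~(\ref{eq:adiabatic}), at a cost $C\tau e^{-m}$. When a pair is formed or dissolved at rest, we exchange its four eigenstates for the corresponding combinations of single-guide states, at a cost $Ce^{-m}$. By Duhamel's formula these errors add, and the total is at most $CMTe^{-m}$. A layer lasts at most $C\ell\tau$, so $T\le w^CDm^{2\sigma}$. Taking $m=\lceil C(\Lambda+\ln w)\rceil$ proves Eq.~(\ref{eq:main}). The same estimate applies to the three loading steps, run in parallel on the chosen wells, and this completes the proof.

Two cases deserve mention. Every $M$-port interferometer is a circuit of depth $O(M)$ \cite{clements}, so one magnon can be sent through any such device with arbitrarily small loss, at polylogarithmic cost in the inverse loss. With one magnon in each pair of guides, $|01\rangle$ and $|10\rangle$ encode a qubit. Gates within a pair give all single-qubit rotations, and $\mathcal S(0,\pi)$ between neighbouring pairs gives a controlled-$Z$ up to such rotations. This set is universal, and readout needs only the total magnetisation around each guide. The Ising part of the exchange is what makes this possible. Without it, the free-fermion state is exact, $\chi=0$, and evolution in longitudinal fields can be simulated classically \cite{terhal}.

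We have shown that broad, shallow field wells can load, guide, split and entangle any number of magnons in a uniform Heisenberg chain, with overhead polylogarithmic in the circuit size and inverse error. The result concerns an ideal chain, without disorder or decoherence. We have not optimised the power of $w$, and the blockade energy, of order $J/w^3$, makes very wide guides slow. Within this model, limited spatial resolution of the controls costs only a polynomial factor in length and time, and places no restriction on what can be computed.

\end{document}
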